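\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\newcommand{\BB}{\mathcal B}
\newcommand{\DD}{\mathfrak D}
\newcommand{\GG}{\mathfrak G}
\newcommand{\va}{\mathbf a}
\newcommand{\vf}{\mathbf f}
\newcommand{\vn}{\mathbf n}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\begin{document}

\title[Negative energy without blowup]{Standing waves of arbitrarily negative energy for the cubic NLS on three-dimensional tori}
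\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the focusing cubic nonlinear Schr\"odinger equation on flat three-dimensional tori. For a dense set of tori, we construct standing waves whose mass is bounded and whose energy tends to $-\infty$. On these tori, Glassey's blowup criterion therefore has no analogue, even if the energy threshold is allowed to depend on a bound for the mass.
\end{abstract}

\maketitle

\section{Introduction}

We consider the focusing cubic nonlinear Schr\"odinger equation
\begin{equation}\label{nls}\tag{NLS}
(i\partial_t+\Delta)u=-|u|^2u,\qquad (t,x)\in\R\times(\R^3/\Lambda),
\end{equation}
where $\Lambda\subset\R^3$ is a lattice. The flow preserves the \emph{mass} and the \emph{energy},
\[
M(u)=\int|u|^2\,dx,\qquad E(u)=\int\tfrac12|\nabla u|^2-\tfrac14|u|^4\,dx .
\]
The critical regularity is $s_c=\frac12$, so that the equation is mass-supercritical and energy-subcritical.

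On $\R^3$, negative energy is the classical sufficient condition for blowup. On a torus it is not sufficient, as the spatially constant solutions show. The energy of those solutions is, however, bounded below in terms of their mass. The natural question is thus the following.
\begin{quote}
Given $M_0>0$, is there $E_0>0$ such that every smooth solution of \eqref{nls} with $M(u)\le M_0$ and $E(u)\le -E_0$ blows up?
\end{quote}
In this paper we show that the answer is in general no.

\subsection{Discussion of past results}
Glassey \cite{G} proved that solutions on $\R^3$ with negative energy and finite variance blow up in finite time. Ogawa and Tsutsumi \cite{OT1} replaced finite variance by radial symmetry. Without either assumption, Holmer and Roudenko \cite{HR} showed that a solution of negative energy cannot remain bounded in $H^1$. Kavian \cite{Ka} extended the virial argument to star-shaped domains with the Dirichlet condition. Sufficient conditions for blowup of the periodic quintic equation in one dimension appear in \cite{OT2}. These arguments rest on the dilation field $x\cdot\nabla$, which a torus does not carry. To our knowledge, the question above has not been answered for any three-dimensional torus.

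Our counterexamples are standing waves that concentrate on curves. Concentration on a curve, for equations with a potential, was established in \cite{DKW,MMM}. The main obstacle in such problems is a resonance, which is related to the periodic solutions found by Dancer \cite{Da}. Entire solutions of $-\Delta u+u=u^p$ whose ends are modeled on Dancer's solutions were constructed by Malchiodi \cite{Ma} and by del Pino, Kowalczyk, Pacard and Wei \cite{DKPW}. We will need solutions whose ends carry essentially no Dancer oscillation.

\subsection{Discussion of main results}
Let $Q$ be the positive radial decaying solution of $-\Delta Q+Q=Q^3$ on $\R^2$.

\begin{theorem}[Standing waves of negative energy]\label{T:main}
There exist a lattice $\Lambda_*\subset\R^3$, numbers $\omega_n\to\infty$, and smooth real-valued functions $v_n$ on $\R^3/\Lambda_*$ such that $e^{i\omega_nt}v_n$ solves \eqref{nls} and
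\[
\lim_{n\to\infty}M(v_n)=12\|Q\|_{L^2(\R^2)}^2,\qquad \limsup_{n\to\infty}\omega_n^{-1/2}E(v_n)<0 .
\]
\end{theorem}

\begin{corollary}[Failure of the energy criterion]\label{C:main}
For a dense set of lattices $\Lambda$, there is $M_0<\infty$ such that \eqref{nls} has smooth time-periodic solutions with mass at most $M_0$ and arbitrarily negative energy. The rectangular lattices with this property are dense among all rectangular lattices.
\end{corollary}

We do not know whether the conclusion holds for every lattice, and in particular for $\Z^3$ itself.

Let us describe the mechanism. After rescaling, we look for solutions of
\begin{equation}\label{ell}
N(u):=-\Delta u+u-u^3=0
\end{equation}
on a torus of size $L\to\infty$, with mass $O(L)$ and with energy below a fixed negative number. A straight \emph{filament}, that is, $Q$ regarded as a function on $\R^3$, has zero energy per unit length. Two skew filaments at distance $D\gg1$ attract and bend each other slightly. Such a \emph{junction} has negative energy, of size $De^{-D}$. It also excites a Dancer oscillation along the filaments. An oscillation of amplitude $\delta$ has positive energy of size $\delta^2L$, which would overwhelm the gain.

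We therefore arrange three filaments along the sides of a triangle, so that each passes through two junctions. The side of the triangle is tuned so that the two oscillations cancel outside it. The six ends of this \emph{cluster} are then joined to the ends of its images under a crystallographic group.

Several of the tools are borrowed. Cancellation by interference is the principle behind two-humped embedded solitons \cite{CMYK}. The use of the parameters of the ends to remove a cokernel, and the use of balancing identities, are standard in gluing theory \cite{DKPW,KMP}.

\subsection{Outline of the paper}
Section~\ref{S:prelim} contains the notation, the periodic filaments and the linear theory. In Section~\ref{S:cluster} we solve the equation near a cluster. In Section~\ref{S:select} we select a cluster whose ends are compatible with a lattice. In Section~\ref{S:periodic} we construct the periodic solutions. In Section~\ref{S:energy} we compute their mass and energy, and we prove Theorem~\ref{T:main} and Corollary~\ref{C:main}.

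\section{Preliminaries}\label{S:prelim}

From now on all solutions are real-valued and time plays no role. We write $x=(s,y)\in\R\times\R^2$, with standard basis $e_0,e_1,e_2$, and we regard functions of $y$ as functions on $\R^3$. A \emph{half-turn} is a rotation by $\pi$ about a line. We fix a smooth nondecreasing function $\chi$ with $\chi(s)=0$ for $s\le-1$ and $\chi(s)+\chi(-s)=1$.

We choose $\beta>0$ small, then $0<\sigma\ll\beta$, and then $D_0$ large. We set
\[
\eps=\beta/8,\qquad \theta=e^{-D_0},\qquad \mu=\theta^{1-9\sigma},
\]
so that $\mu\theta^{\beta/4}+\mu^2\lesssim\theta^{1+\eps}$. Unless we say otherwise, implicit constants and the positive constants $c,C$ depend only on $\beta$ and $\sigma$.

\subsection{The ground state}
The operator $L_+=-\Delta_y+1-3Q^2$ on $L^2(\R^2)$ has exactly one negative eigenvalue $-\kappa^2$, with a radial normalized eigenfunction $Z$. Its kernel is spanned by $\partial_1Q$ and $\partial_2Q$, and the rest of its spectrum is bounded below by a positive number \cite{Kw,W}. The functions $Q$ and $Z$ and their derivatives are $O(e^{-|y|})$. Moreover,
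\begin{equation}\label{poho}
\int Q^4\,dy=2\int Q^2\,dy,\qquad L_+(y\cdot\nabla Q)=2(Q^3-Q).
\end{equation}
Since $Q=(1-\Delta)^{-1}Q^3$, we have, with $\langle k\rangle=\sqrt{1+k^2}$,
\[
\widehat Q(k,h):=\int Q(y_1,h)e^{-iky_1}\,dy_1=\frac1{2\langle k\rangle}\int e^{-\langle k\rangle|h-y_2|-iky_1}Q^3(y)\,dy .
\]
Hence, for some $c_0>0$,
\begin{equation}\label{FT}
\begin{gathered}
\widehat Q(0,h)\sim e^{-|h|},\qquad \widehat Q(0,h)=c_0e^{-h}+O(e^{-2h}),\\
|\widehat Q(k,h)|\lesssim_k e^{-\min\{\langle k\rangle,2\}|h|}.
\end{gathered}
\end{equation}
The last two estimates may be differentiated in $h$.

\subsection{Periodic filaments}
The following solutions are due to Dancer \cite{Da}.

\begin{lemma}[Periodic filaments]\label{L:dancer}
For small $z\in\C$ there is a solution
\[
P_z(s,y)=Q(y)+\Re(ze^{i\kappa_zs})Z(y)+R_z(s,y)
\]
of \eqref{ell} that is radial in $y$ and periodic in $s$, with the following properties.
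\begin{itemize}
\item[(i)] The frequency $\kappa_z$ is a smooth function of $|z|^2$, and $\kappa_0=\kappa$. If $ze^{i\kappa_zs_0}$ is real, then $P_z$ is even about $s=s_0$.
\item[(ii)] For $k\le3$ we have $|\nabla^kR_z|\lesssim|z|^2e^{-|y|/2}$ and
\[
|\nabla^k(R_z-R_{z'})|\lesssim(|z|+|z'|)|z-z'|\langle s\rangle e^{-|y|/2}.
\]
\item[(iii)] The \emph{tension}
\[
\tau_z=\int\tfrac12|\nabla_yP_z|^2+\tfrac12P_z^2-\tfrac14P_z^4-\tfrac12|\partial_sP_z|^2\,dy
\]
does not depend on $s$. It is a smooth function of $|z|^2$, with $\tau_0>0$ and $\tau_z=\tau_0-\frac12\kappa^2|z|^2+O(|z|^4)$.
\end{itemize}
\end{lemma}

\begin{proof}
Consider $-k\partial_r^2v+L_+v-3Qv^2-v^3=0$ for functions $v(r,y)$ that are even and $2\pi$-periodic in $r$ and radial in $y$. We work in Sobolev spaces of high order with the weight $e^{\langle y\rangle/2}$. The linearization at $v=0$ is a compact perturbation of an isomorphism. At $k=\kappa^2$ its kernel is spanned by $Z\cos r$, which is not in its range.

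The theorem of Crandall and Rabinowitz \cite{CR} gives a smooth curve of solutions $(k_\delta,v_\delta)$, with $v_\delta-\delta Z\cos r$ of size $O(\delta^2)$ and orthogonal to $Z\cos r$. By uniqueness, $k_{-\delta}=k_\delta$ and $v_{-\delta}(r,y)=v_\delta(r+\pi,y)$. We put $\kappa_z^2=k_{|z|}$ and $P_z=Q+v_{|z|}(\kappa_zs+\arg z,y)$. This gives (i) and (ii). The equation implies that $\tau_z$ is constant in $s$. Evaluating it where $\partial_sP_z=0$ gives (iii).
\end{proof}

\subsection{Function spaces and linear theory}
Let $m(s)=e^{-2\sigma s}$ for $s\ge0$ and $m(s)=e^{\sigma s}$ for $s<0$. For $0\le\nu\le\sigma$ and $j\in\{2,4\}$, set
\[
m_j(s)=m(s)+\nu^je^{\nu s}1_{s<0}.
\]
Note that $m_2^2\lesssim m_4$ and $\nu^2m_2\le m_4$. We define
\begin{align*}
\|\psi\|_X&=\sup_x\,e^{\beta|y|}m_2(s)^{-1}\|\psi\|_{W^{2,4}(B(x,1))},\\
\|f\|_Y&=\sup_x\,e^{\beta|y|}m_4(s)^{-1}\|f\|_{L^4(B(x,1))}.
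\end{align*}
The first norm controls $\psi$ and $\nabla\psi$ pointwise. The parameter $\nu$ is chosen in Section~\ref{S:periodic}, and until then all estimates are uniform in $\nu$. We write $\widetilde X\subset X$ for the space obtained by taking $\nu=0$ and replacing $\sigma$ by $2\sigma$ in the weight.

Let $\LL=-\partial_s^2+L_+$. For $p=(\vartheta,b,p_3)\in\R^2\times\R^2\times\C$, the function
\[
Y_p=\Re(p_3e^{i\kappa s})Z-(b+\vartheta s)\cdot\nabla Q
\]
satisfies $\LL Y_p=0$.

\begin{lemma}[Linear theory]\label{L:linear}
The map $\mathcal A(\psi,p)=\LL(\psi+\chi(s)Y_p)$ is injective on $X\times\R^6$. For each $f\in Y$ there is a solution $(\psi,p)=\mathcal A^{-1}f$, and $\|\psi\|_X+|p|\lesssim\|f\|_Y$. Moreover,
\[
\vartheta=\|\partial_1Q\|_{L^2(\R^2)}^{-2}\int f\,\nabla_yQ\,dx,
\]
and $p_3$ is a fixed multiple of $\int fZe^{-i\kappa s}\,dx$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection in $y$ onto the span of $Z,\partial_1Q,\partial_2Q$. The operator $\LL_1=\LL+(\kappa^2+1)\Pi$ commutes with $\Pi$ and is an isomorphism from $H^2$ to $L^2$. Conjugation by $e^{\beta_0\langle x-x_0\rangle}$ changes it by $O(\beta_0)$, uniformly in $x_0$. Thus its inverse decays away from the diagonal at a fixed exponential rate $\beta_0>0$. If $\beta\ll\beta_0$, local elliptic regularity then gives $\|\LL_1^{-1}(1-\Pi)f\|_X\lesssim\|f\|_Y$.

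On the range of $\Pi$ we must solve one equation $-h''-\kappa^2h=f_0$ and two equations $-h''=f_i$. We integrate these from $s=-\infty$. We have
\begin{align*}
\int_{-\infty}^s(1+s-s')m_4(s')\,ds'&\lesssim m_2(s)\quad(s\le0),\\
\int_s^\infty(1+s'-s)m_4(s')\,ds'&\lesssim m_2(s)\quad(s\ge0).
\end{align*}
So the result is an element of $X$ plus $\chi Y_p$, and variation of constants gives the formulas for $p$. Injectivity follows from the same decomposition.
\end{proof}

\subsection{A fixed point lemma}
We will use Schauder's theorem in the following form. When $K$ is a point, it is the Poincar\'e--Miranda theorem.

\begin{lemma}\label{L:fixed}
Let $K$ be a compact convex subset of a locally convex space and let $\mathcal I\subset\R^k$ be a closed box. Let $T:K\times\mathcal I\to K$ and $\Phi:K\times\mathcal I\to\R^k$ be continuous. Suppose that, at points with $T(\xi,r)=\xi$, each $\Phi_i$ is positive on one of the two faces $r_i=\mathrm{const}$ and negative on the other. Then there is a point with $T(\xi,r)=\xi$ and $\Phi(\xi,r)=0$.
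\end{lemma}

\begin{proof}
Change signs so that $\Phi_i>0$ on the upper face, and let $\pi$ be the nearest-point projection onto $\mathcal I$. The map $(\xi,r)\mapsto(T(\xi,r),\pi(r-\Phi(\xi,r)))$ has a fixed point. The sign conditions place $r$ in the interior of $\mathcal I$, so $\Phi=0$ there.
\end{proof}

\section{Construction of clusters}\label{S:cluster}

A cluster consists of six congruent half-filaments. We construct one of them. It comes in along the negative $s$-axis (the \emph{outer arm}), passes a junction near the origin, and continues for a length $\ell$ (the \emph{inner arm}) to the midpoint of a side of the triangle.

\subsection{The ansatz}
The parameters are
\[
D\in[D_0-1,D_0+1],\qquad \ell\in[\theta^{-1},\infty],\qquad \zeta\in\C\ \text{ with }\ |\zeta|\le\theta\nu^2 .
\]
The unknowns range over
\[
\BB=\{(\psi,p):\|\psi\|_X+|p|\le\mu\},\qquad p=(\vartheta,b,z-\zeta).
\]
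Here $\zeta$ and $z$ are the amplitudes of the oscillations on the outer and inner arms. With the weak topology of $W^{2,4}_{\rm loc}$, the set $\BB$ is convex, compact and metrizable, and convergence in $\BB$ implies convergence in $C^1_{\rm loc}$.

Let $g(x)=\mathsf Rx+(0,b)$, where $\mathsf R$ is the smallest rotation taking $e_0$ to the direction of $(1,\vartheta)$. We call $g^{-1}x$ the \emph{inner coordinates} of $x$, and we denote the first of them by $t=t(x)$. Set
\begin{gather*}
W=(1-\chi(t))P_\zeta+\chi(t)P_z\circ g^{-1},\qquad \Psi(s,y)=\bigl(s,\,y+\chi(s)(b+\vartheta s)\bigr),\\
\phi=\psi\circ\Psi^{-1},\qquad w=W+\phi .
\end{gather*}
The shear $\Psi$ preserves volume, and $N(W)$ is supported in $\{|t|\le1\}$.

Let $\alpha$ be the solution near $\pi/3$ of
\[
4\sin^2\tfrac\alpha2=1+\tfrac{D^2}{4\ell^2}\cot^2\tfrac\alpha2 .
\]
It is a smooth function of $D^2/\ell^2$, and for some $c_1>0$,
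\begin{equation}\label{alpha}
\cos\tfrac\alpha2=\tfrac{\sqrt3}2-c_1D^2\ell^{-2}+O(D^4\ell^{-4}).
\end{equation}
We now define two half-turns, using inner coordinates. The axis of $J$ passes through $(0,0,\frac D2)$ and has direction $\va=(\cos\frac\alpha2,\sin\frac\alpha2,0)$. It contains the point $O=(\ell,\ell\tan\frac\alpha2,\frac D2)$. The axis of $J'$ passes through $O$ and $(\ell,0,0)$. Thus $J'$ reverses the axis of the inner arm, and $t\circ J'=2\ell-t$.

By the choice of $\alpha$, the two axes meet at the angle $\pi/3$. Hence $J$ and $J'$ generate a dihedral group $\DD$ of order six, which fixes $O$. Let $\vn$ be the unit normal to both axes, and let $\vf$ be the direction in which the outer arm leaves the cluster. In inner coordinates,
\begin{equation}\label{nf}
\vn=e_2+O(D/\ell),\qquad \vf=(-1,\vartheta)/\sqrt{1+|\vartheta|^2},
\end{equation}
and $\vn$ is a smooth function of $D/\ell$. If $\ell=\infty$, we use only $J,\va,\vn,\vf$.

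For the rest of this section, a prime on a function denotes composition with $J'$. For $\ell<\infty$, put
\begin{gather*}
\eta=\chi(\ell-t),\qquad \eta_1(x)=e^{-|x|}\Big/\sum_{\gamma\in\DD}e^{-|\gamma x|},\\
V=\eta W+\eta'W'+\phi+\phi',\qquad V_1=V\circ J,\qquad V_2=V\circ J\circ J',
\end{gather*}
and
\begin{align*}
\TT={}&3\chi(2-t)(W^2-W'^2)\phi'+\eta\bigl[3W(\phi+\phi')^2+(\phi+\phi')^3\bigr]-\bigl[3W\phi^2+\phi^3\bigr]\\
&+3\bigl[\eta V^2V_1-w^2(w\circ J)\bigr]+3\eta V^2V_2+6\eta_1VV_1V_2 .
\end{align*}
For $\ell=\infty$, put $\TT=0$. The equation that we will solve is
\begin{equation}\label{half}
N(w)=3w^2(w\circ J)+\TT+F .
\end{equation}
Here $F$ is a forcing term, for which we assume $\|F\|:=\|F\circ\Psi\|_Y\le\theta^2$. Finally, we define
\[
\Xi=ze^{i\kappa_z\ell}.
\]

\begin{lemma}[Assembling a cluster]\label{L:assemble}
Suppose that $\ell<\infty$, that \eqref{half} holds, and that $\Xi$ is real. Then $U=\sum_{\gamma\in\DD}(\eta W+\phi)\circ\gamma$ satisfies $N(U)=\sum_{\gamma\in\DD}F\circ\gamma$.
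\end{lemma}

\begin{proof}
We have $\eta+\eta'=1$. By Lemma~\ref{L:dancer}(i), $W=W'$ for $1\le t\le2\ell-1$. So $\mathcal W=\eta W+\eta'W'$ equals $W$ for $t\le2\ell-1$ and equals $W'$ for $t\ge1$. It follows that
\[
N(\mathcal W)=N(W)+N(W'),\qquad \mathcal W^2=W'^2+\chi(2-t)(W^2-W'^2).
\]
Adding \eqref{half} to its composition with $J'$, we obtain
\[
N(V)=3V^2(V_1+V_2)+6(\eta_1+\eta_1')VV_1V_2+F+F'.
\]
The group $\DD$ permutes $V,V_1,V_2$, whose sum is $U$, and $\sum_\gamma\eta_1\circ\gamma=1$. We compose the last identity with the identity map, with $J$ and with $JJ'$, and add the results.
\end{proof}

\subsection{Existence and stability}
Let
\[
Q_D(s,y)=Q\bigl(\tfrac12(\sqrt3s-y_1),\,D-y_2\bigr),\qquad G=3Q^2Q_D .
\]
Thus $Q_D=Q\circ J$ when $p=0$ and $\ell=\infty$. After composition with $\Psi$, equation \eqref{half} reads
\begin{equation}\label{fp}
(\psi,p)=\mathcal A^{-1}(G+\EE+F\circ\Psi),
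\end{equation}
where $\EE=\EE_1+\EE_2+\TT\circ\Psi$ and
\begin{align*}
\EE_1={}&\bigl[\LL(\chi Y_p)-N(W)\circ\Psi\bigr]+\bigl[(\Delta\phi)\circ\Psi-\Delta\psi\bigr]\\
&+3\bigl[(W\circ\Psi)^2-Q^2\bigr]\psi+\bigl[3(W\circ\Psi)\psi^2+\psi^3\bigr],\\
\EE_2={}&\bigl(3w^2(w\circ J)\bigr)\circ\Psi-G .
\end{align*}

In the next lemma, tildes refer to a second choice of parameters and unknowns, for which $\tilde\zeta=0$ and $\|\tilde\psi\|_{\widetilde X}+|\tilde p|\le\mu$. We abbreviate
\[
\mathfrak d=\|\psi-\tilde\psi\|_X+|p-\tilde p|+|\zeta| .
\]

\begin{lemma}[Nonlinear estimates]\label{L:nonlinear}
On $\BB$ we have $\|G\|_Y+\|\partial_DG\|_Y\lesssim\theta^{1-8\sigma}$ and
\begin{gather}
\|\EE\|_Y\lesssim\theta^{1+\eps},\qquad |\TT\circ\Psi|\lesssim e^{-c\ell}m(s)e^{-1.3\beta|y|},\label{size}\\
\|\EE-\widetilde\EE\|_Y\lesssim\theta^{\beta/4}\mathfrak d+\theta^{1+\eps}|D-\widetilde D|+|\ell^{-2}-\tilde\ell^{-2}|.\label{lip}
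\end{gather}
If $|\ell-\tilde\ell|\le1$, then
\begin{equation}\label{lipT}
\|\TT\circ\Psi-\widetilde\TT\circ\widetilde\Psi\|_Y\lesssim e^{-c\ell}\bigl(\mathfrak d+|D-\widetilde D|+|\ell-\tilde\ell|\bigr).
\end{equation}
The bounds on $G$ and \eqref{size} also hold for the weights that define $\widetilde X$.
\end{lemma}

\begin{proof}
\textbf{1.} We first treat the four terms of $\EE_1$. On $\{|t|\le1\}$ we have $|s|\lesssim1+\mu|y|$ and
\begin{equation}\label{Wexp}
W=Q+\Re(\zeta e^{i\kappa s})Z+\chi(s)Y_p+O(\mu^2e^{-|y|/3}),
\end{equation}
together with the differentiated estimates. So the first term is $O(\mu^2)$ in $Y$.

The second term is $O(\mu)(|\nabla\psi|+|\nabla^2\psi|)$. It is supported in $\{s\ge-1\}$, where $m_2\sim m_4$.

For the third term, $W\circ\Psi-Q$ is $O(\mu e^{-|y|/3})$ everywhere, and it is $O(|\zeta|+\mu e^{-|x|/4})$ when $s<0$. We also have $|\zeta|m_2\le\theta m_4$. For the fourth term we use $m_2^2\lesssim m_4$. Altogether $\|\EE_1\|_Y\lesssim\mu^2$.

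\textbf{2.} Let $d_1$ be the distance from $x$ to the axis of $Q_D$. Then
\begin{equation}\label{dist}
|y|+d_1\ge r(s):=\sqrt{D^2+\tfrac34s^2}.
\end{equation}
So $G$ and $\partial_DG$ are $O(e^{-|y|-r(s)})$. Since $r(s)\ge(1-8\sigma)D+6\sigma|s|$, the bounds on $G$ follow. Next, the definitions give
\begin{equation}\label{wQ}
\begin{aligned}
|w|+|V|&\lesssim e^{-\beta|y|+C\mu|x|},& |w-Q|&\lesssim\mu\langle x\rangle e^{-\beta|y|+C\mu|x|},\\
|w\circ J|+|V_1|&\lesssim e^{-\beta d_1+C\mu|x|},& |w\circ J-Q_D|&\lesssim\mu(D+|x|)e^{-\beta d_1+C\mu|x|},
\end{aligned}
\end{equation}
and the same bounds hold for the gradients. From $d_1\ge\frac12(r(s)-|y|)$ and $r(s)\ge\frac23D+\frac14|s|$, we get
\begin{equation}\label{gain}
(D+|x|)^2e^{-2\beta|y|-\beta d_1+C\mu|x|}\lesssim\theta^{\beta/4}e^{-1.4\beta|y|-\beta|s|/10}.
\end{equation}
Hence $\|\EE_2\|_Y\lesssim\mu\theta^{\beta/4}$.

\textbf{3.} We turn to $\TT$. In this step we omit factors $e^{C\mu(|x|+\ell)}$. They are absorbed because the terms in which they occur have spare exponential decay in both $|x|$ and $\ell$.

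We have $|\phi'|\lesssim\mu e^{-2\sigma(2\ell-s)-\beta|y|}$. This handles the first term of $\TT$, which is supported in $\{t\le3\}$. It also handles the products $\eta\phi\phi'$ and $\eta\phi'^2$, which are supported in $\{t\le\ell+1\}$. What remains of the first line of $\TT$ is $(\eta-1)(3W\phi^2+\phi^3)$. On its support either $s\ge\ell/2$ or $|y|\ge\ell+|s|$, so this term also satisfies \eqref{size}.

Consider $\eta V^2V_1-w^2(w\circ J)$. For $|x|\ge\ell/2$, we apply \eqref{gain} to each of the two terms. For $|x|\le\ell/2$, we have $\eta=1$, $V=w+\phi'$ and $V_1=(w+\phi')\circ J$, so the difference gains a factor $e^{-c\ell}$ over \eqref{gain}.

Up to errors $O(\mu(|x|+\ell))$, the axes of $V,V_1,V_2$ are the sides, extended to lines, of the equilateral triangle with vertices $0$, $x_1=(2\ell,0,0)$ and $x_2=(\ell,\sqrt3\ell,0)$. Therefore
\[
|VV_2|\lesssim e^{-0.8\beta|x-x_1|},\qquad |V_1V_2|\lesssim e^{-0.8\beta|x-x_2|},\qquad \eta_1\lesssim e^{-(|x|-|x-x_2|)_+}.
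\]
On the support of $\eta$ we have $|x-x_1|\ge\max\{|x|,\ell\}$, up to the same errors. It follows that
\begin{align*}
\eta V^2|V_2|&\lesssim e^{-1.5\beta|y|-0.4\beta\max\{|x|,\ell\}},\\
\eta_1|VV_1V_2|&\lesssim e^{-\beta|y|-0.8\beta\max\{|x|,\ell\}}.
\end{align*}
This proves \eqref{size}. Steps 1--3 are unchanged if $\sigma$ is doubled in the weights.

\textbf{4.} For the difference estimates, we first replace $\psi$ by $\tilde\psi$ and keep all parameters fixed. The expressions are polynomial in $\psi$. The bounds above give Lipschitz constants $O(\mu)$, $O(\theta^{\beta/4})$ and $O(e^{-c\ell})$ for $\EE_1$, $\EE_2$ and $\TT\circ\Psi$, respectively.

We then keep $\tilde\psi$ fixed and vary the parameters along a segment. In $\EE_1$ this costs at most a factor $\langle s\rangle$, by Lemma~\ref{L:dancer}(ii). The faster decay of $\tilde\psi$ absorbs that factor, and the Lipschitz constant in $(p,\zeta)$ is $O(\mu)$.

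In $\EE_2$ and $\TT$, varying a parameter costs one derivative and a factor $D+|x|$ or $\ell+|x|$, respectively. These factors are absorbed by \eqref{gain} and by the spare decay in Step 3. This proves \eqref{lipT}, and it gives the constant $O(\theta^{\beta/4})$ for $\EE_2$ as a function of $(p,\zeta,\alpha)$. By \eqref{wQ}, the derivative of $\EE_2$ in $D$ at fixed $\alpha$ is $O(\mu\theta^{\beta/4})$.

Finally, $|\alpha-\tilde\alpha|\lesssim D^2|\ell^{-2}-\tilde\ell^{-2}|+D\theta^2|D-\widetilde D|$. If $|\ell-\tilde\ell|>1$, we use \eqref{size} in place of \eqref{lipT}. This gives \eqref{lip}.
\end{proof}

The right side of \eqref{fp} has norm $O(\theta^{1-8\sigma})$, so it maps $\BB$ into itself. It is continuous in the topology of $\BB$, jointly with the parameters and with $F$ in the weak topology of $L^4_{\rm loc}$. Indeed, $\nabla^2\psi$ enters linearly, and $\mathcal A$ is injective. The same is true with $\widetilde X$ in place of $X$.

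By Schauder's theorem, for each $(D,\ell)$ there is a solution with $\zeta=0$, $F=0$ and $\|\psi\|_{\widetilde X}+|p|\le\mu$. We call it the \emph{reference solution} at $(D,\ell)$.

\begin{proposition}[Stability]\label{P:stab}
There is an absolute constant $k>0$ such that every solution of \eqref{half} in $\BB$ satisfies
\begin{equation}\label{leading}
\vartheta=(0,-ke^{-D})+r_1,\qquad z=\zeta+r_2,\qquad |r_1|+|r_2|\lesssim\theta^{1+\eps}.
\end{equation}
If tildes refer to a reference solution, then
\begin{align}
\|\psi-\tilde\psi\|_X+|p-\tilde p|&\lesssim\mu|D-\widetilde D|+|\ell^{-2}-\tilde\ell^{-2}|+\theta^\eps|\zeta|+\|F\|,\label{stab1}\\
|r_1-\tilde r_1|+|r_2-\tilde r_2|&\lesssim\theta^{1+\eps}|D-\widetilde D|+|\ell^{-2}-\tilde\ell^{-2}|+\theta^\eps|\zeta|+\|F\|.\label{stab2}
\end{align}
In particular, the reference solution is unique and depends continuously on $(D,\ell^{-1})$.
\end{proposition}

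\begin{proof}
Apply the formulas of Lemma~\ref{L:linear} to $G$, integrating first in $s$. The slope is a positive multiple of $\int\nabla(Q^3)\,\widehat Q(0,D-y_2)\,dy$. Its first component vanishes. By \eqref{FT}, its second component is
\[
-c_0e^{-D}\int Q^3e^{y_2}\,dy+O(\theta^2).
\]
The formula for $p_3$ involves $\widehat Q(2\kappa/\sqrt3,D-y_2)$, so $p_3=O(\theta^{1+\eps})$ if $\beta$ is small. The $D$-derivatives of both remainders satisfy the same bounds. Together with \eqref{size}, this gives \eqref{leading}.

Subtracting the two equations \eqref{fp} and using \eqref{lip} gives \eqref{stab1}. Inserting \eqref{stab1} into \eqref{lip} gives \eqref{stab2}.
\end{proof}

\subsection{A balancing identity}
Proposition~\ref{P:stab} does not determine the first component $\vartheta_1$ of the slope to leading order. The next identity will do so.

\begin{lemma}[Balancing]\label{L:balance}
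Every solution of \eqref{half} in $\BB$ satisfies
\begin{equation}\label{balance}
\tau_z\cos\tfrac\alpha2+\tau_\zeta\,\vf\cdot\va=B,\qquad |B|\lesssim e^{-c\ell}+\|F\| .
\end{equation}
For a reference solution with $|\ell-\tilde\ell|\le1$, we have
\begin{equation}\label{balance2}
|B-\widetilde B|\lesssim e^{-c\ell}\bigl(|D-\widetilde D|+|\ell-\tilde\ell|+|\zeta|\bigr)+\|F\| .
\end{equation}
\end{lemma}

\begin{proof}
The function $U_0=w+w\circ J$ satisfies $N(U_0)=(\TT+F)+(\TT+F)\circ J$. The tensor
\[
S=\nabla U_0\otimes\nabla U_0-\bigl(\tfrac12|\nabla U_0|^2+\tfrac12U_0^2-\tfrac14U_0^4\bigr)\mathrm{Id}
\]
has divergence $-N(U_0)\nabla U_0$. At infinity, $U_0$ converges exponentially to periodic filaments along four half-lines. By radial symmetry, the flux of $S$ through an end with direction $e$ and tension $\tau$ is $-\tau e$.

We take the component along $\va$, which $J$ preserves. This gives \eqref{balance} with $B=\int(\TT+F)\,\va\cdot\nabla U_0\,dx$. The bounds follow from \eqref{size}, \eqref{lipT} and \eqref{stab1}.
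\end{proof}

\section{Selection of a cluster}\label{S:select}

We use the orthonormal frame $(\va,\vn\times\va,\vn)$, with origin $O$ when $\ell<\infty$, to identify $\R^3$ with $\C\times\R$. We call these the \emph{cluster coordinates}. In them, $\DD$ is generated by
\[
(\xi,h)\mapsto(j\xi,h),\qquad (\xi,h)\mapsto(\bar\xi,-h),\qquad\text{where } j=e^{2\pi i/3}.
\]
We call an angle \emph{rational} if it is the argument of a nonzero element of $\Z[j]$. Such angles are dense. For the reference solution at $(D,\ell)$, let $z(D,\ell)$ be its amplitude $z$, and let $\Theta(D,\ell)$ be the argument of the complex coordinate of $\vf$.

\begin{proposition}[Dichotomy]\label{P:select}
One of the following holds.
\begin{itemize}
\item[(a)] There is a reference solution at some $(D_*,\ell_*)$, with $|D_*-D_0|\le\frac34$ and $\ell_*<\infty$, such that $\Theta(D_*,\ell_*)$ is rational and its value $\Xi_*$ of $\Xi$ is real. Moreover, $\delta:=|\Xi_*|$ satisfies $0<\delta\lesssim\theta^{1+\eps}$, and $\ell_*\sim\delta^{-1}$.
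\item[(b)] We have $z(D,\infty)=0$ whenever $|D-D_0|\le\frac12$, and $\Theta(D_*,\infty)$ is rational for some $D_*$ with $|D_*-D_0|\le\frac14$.
\end{itemize}
\end{proposition}

\begin{proof}
By \eqref{nf} and \eqref{leading},
\begin{equation}\label{Theta}
\Theta=\tfrac{5\pi}6-\arctan\vartheta_1+O(\theta D\ell^{-1}+D^2\ell^{-2}).
\end{equation}
For $\ell=\infty$, the identity \eqref{balance} reads
\[
\vartheta_1=\sqrt3\,\Bigl(1-\frac{\tau_z}{\tau_0}\sqrt{1+|\vartheta|^2}\Bigr).
\]
Inserting \eqref{leading} and \eqref{stab2} into the right side, we find
\[
\vartheta_1(D)-\vartheta_1(\widetilde D)=-\tfrac{\sqrt3}2k^2\bigl(e^{-2D}-e^{-2\widetilde D}\bigr)+O\bigl(\theta^{2+\eps}|D-\widetilde D|\bigr).
\]
So $\Theta(\cdot,\infty)$ is continuous and strictly decreasing, with difference quotients of size $\theta^2$. It is therefore rational on a dense set.

If (b) fails, we can thus choose $D_1$ with $|D_1-D_0|\le\frac12$ such that $\Theta(D_1,\infty)$ is rational and $z_1=z(D_1,\infty)\ne0$. Then $\delta_1=|z_1|\lesssim\theta^{1+\eps}$. Choose $\ell_1=\delta_1^{-1}+O(1)$ with $z_1e^{i\kappa\ell_1}=i\delta_1$, and consider the box
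\[
|D-D_1|\le\delta_1\theta^{-1-\eps/2},\qquad \ell_1\le\ell\le\ell_1+\pi/\kappa .
\]

On this box, \eqref{stab2} and Lemma~\ref{L:dancer}(i) give $\Xi=z_1e^{i\kappa\ell}+O(\theta^{\eps/2}\delta_1)$. So $\Im\Xi$ has opposite signs on the two $\ell$-faces. By \eqref{stab2} and \eqref{Theta}, we also have $\Theta(D,\ell)=\Theta(D,\infty)+O(\theta D\delta_1)$. On the two $D$-faces, $\Theta(D,\infty)-\Theta(D_1,\infty)$ has opposite signs and size $\theta^{1-\eps/2}\delta_1$, which dominates this error.

Lemma~\ref{L:fixed} now gives a point at which $\Im\Xi=0$ and $\Theta(D,\ell)=\Theta(D_1,\infty)$. This is (a).
\end{proof}

In case (b) we put $\ell_*=\infty$. In either case, let $(\xi_*,h_*)$ be the cluster coordinates of $\vf$ for the reference solution at $(D_*,\ell_*)$. Then $\arg\xi_*$ is rational and close to $5\pi/6$. By \eqref{nf} and \eqref{leading}, we have $-h_*\sim\theta$, so $h_*\neq0$.

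\section{Existence of periodic solutions}\label{S:periodic}

We now fix $D_0$ and the cluster chosen above. We introduce a large parameter $L_0$, and $o(1)$ refers to the limit $L_0\to\infty$.

\subsection{The lattice}
We work in cluster coordinates. For $\lambda>0$, let $v=2\lambda(\xi_*,h_*)$ and $I(x)=v-x$. Let $\GG$ be the group generated by $\DD$ and $I$.

\begin{lemma}[The net]\label{L:net}
There is a lattice $\Lambda_*$, independent of $\lambda$, such that the translations by $\lambda\Lambda_*$ form a subgroup of index $12$ in $\GG$. Distinct images under $\GG$ of the segment $[0,v]$ meet only at common endpoints. The group acts simply transitively on these segments, taken with their two orientations.
\end{lemma}

\begin{proof}
Write $v=(\xi,h)$. Since $\arg\xi$ is rational, $\xi=r\xi_0$, where $r>0$ and $\xi_0$ is a primitive vector of the lattice $\Z[j]$.

For $\gamma\in\DD$, the map $I\gamma I\gamma^{-1}$ is the translation by $v-\gamma v$. These vectors generate a $\DD$-invariant group $\Lambda$. Modulo $\Lambda$, the map $I$ commutes with $\DD$. Since $\DD$ consists of rotations, $\GG/\Lambda$ has $12$ elements. Moreover,
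\[
\Lambda=(\Lambda_0\times\{0\})+\Z(\xi-\bar\xi,2h),\qquad \Lambda_0=(1-j)\bigl(\Z[j]\xi+\Z[j]\bar\xi\bigr)\subset r(1-j)\Z[j].
\]
So $\Lambda$ is a lattice, and it is proportional to $\lambda$.

The segments are the $\Lambda$-translates of the six segments $[0,\gamma v]$. Those that lie between the heights $0$ and $h$ are $(\xi',0)+[0,(j^k\xi,h)]$ with $\xi'\in\Lambda_0$. Suppose that two distinct ones meet at the height $\varsigma h$. They are not parallel, so $\varsigma(1-j)\xi\in\Lambda_0$. Then $\varsigma\xi_0\in\Z[j]$, which forces $\varsigma\in\{0,1\}$. The other layers are images of this one. Finally, there are $12$ oriented segments modulo $\Lambda$, and $\GG$ acts transitively on them.
\end{proof}

\subsection{Closing up the ends}
Given $\ell<\infty$ and a small real number $A$, set
\[
L=L_0-\ell,\qquad \zeta=Ae^{i\kappa_AL}.
\]
Let $q$ be the point $s=-L$, $y=0$ of the outer arm. By Lemma~\ref{L:dancer}(i), $P_\zeta$ is invariant under the inversion in $q$. Put $\lambda=|q-O|$ and $\hat q=(q-O)/\lambda$. We will impose the three conditions
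\begin{equation}\label{match}
\hat q\cdot\vn=h_*,\qquad \Im\Xi=0,\qquad \hat q\cdot\va=\Re\xi_* .
\end{equation}
We will always have $\ell=o(L)$. Then $\hat q\cdot(\vn\times\va)$ and $\Im\xi_*$ are both close to $\frac12$. So \eqref{match} implies that $q$ has cluster coordinates $\lambda(\xi_*,h_*)$, and the inversion in $q$ is the map $I$ above.

We take the forcing term in the form
\[
F=H\rho,\qquad \rho=\bigl(1_{s\ge-L}\,m_4(s)e^{-\beta|y|}\bigr)\circ\Psi^{-1},\qquad \|H\|_{L^\infty}\le e^{-\nu L_0/6}.
\]
When \eqref{half} and \eqref{match} hold, we define
\begin{gather*}
w^\flat=\chi(s+L)\eta W+\chi(s+\tfrac32L)\phi,\qquad u=\sum_{\gamma\in\GG}w^\flat\circ\gamma,\\
\mathcal R=\sum_{\gamma\in\GG}F\circ\gamma-N(u),\qquad \bar\rho=\sum_{\gamma\in\GG}\rho\circ\gamma .
\end{gather*}

\begin{lemma}[The residual]\label{L:residual}
There is $\nu>0$, independent of $L_0$, with the following property. If $L_0$ is large, $\ell\le L_0^{2/5}$, and \eqref{half} and \eqref{match} hold, then $|\mathcal R|\le e^{-\nu L_0/6}\bar\rho$.
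\end{lemma}

\begin{proof}
In this proof, constants may depend on $D_0$, $\Lambda_*$ and $\nu$. We omit factors $e^{C\ell}=e^{o(L)}$.

Let $\Gamma$ be the union of the segments $[q,0]$ and $g([0,\ell e_0])$. Let $d=d(x)$ be the distance from $x$ to the union of the images of $\Gamma$ under $\GG$. This union lies within $O(\ell)$ of the net of Lemma~\ref{L:net}, so $d\lesssim L$. Keeping only the term of $\bar\rho$ that belongs to a nearest image of $\Gamma$, we get
\begin{equation}\label{rholow}
\bar\rho\ge e^{-1.1\beta d-1.1\nu L}.
\end{equation}

The commutator $\mathcal C=-[\Delta,\chi(s+\frac32L)]\phi$ is supported in $\{|s+\frac32L|\le1\}$. On this set,
\[
|\mathcal C|\lesssim e^{-\frac32\nu L-\beta|y|}\lesssim e^{-\nu L}\rho\circ I .
\]
By \eqref{rholow}, it therefore suffices to prove that
\begin{equation}\label{Rprime}
\mathcal R_1:=N(u)-\sum_{\gamma\in\GG}(F+\mathcal C)\circ\gamma=O\bigl(e^{-1.1\beta d-1.4\nu L}\bigr).
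\end{equation}

From \eqref{half}, \eqref{size} and \eqref{gain}, we have
\begin{equation}\label{piece}
|w^\flat|\lesssim e^{-\beta|y|-\sigma s_+},\qquad |(1-\Delta)w^\flat-F-\mathcal C|\lesssim e^{-1.3\beta|y|-\sigma s_+},
\end{equation}
and both functions vanish for $s\le-\frac32L-1$. Thus each term of $u$ decays exponentially away from the first three quarters of an oriented segment of the net. For $\gamma\notin\DD\cup\{I\}$, this set is disjoint from $[0,v/2]$, by Lemma~\ref{L:net}.

By scaling, there is then a small $c_*>0$, independent of $L_0$ and $\nu$, with the following property. Within distance $c_*L$ of $\Gamma$, the terms with $\gamma\notin\DD\cup\{I\}$ contribute $O(e^{-2c_*L})$ to $\mathcal R_1$. We set $\nu=\beta c_*/100$ and distinguish two cases.

\textbf{1.} Suppose $d\ge c_*L$. The images of $\Gamma$ under the group generated by $J'$ and $I$ contain the segment $[-2Le_0,0]$ and make angles $O(\mu)$ with the $s$-axis. So $d\le|y|+O(\mu)s_++O(\ell)$ on the support of $w^\flat$, with absolute constants. Summing \eqref{piece} over $\GG$ gives $|u|\lesssim e^{-0.9\beta d}$ and $|\mathcal R_1|\lesssim e^{-1.2\beta d}$. This implies \eqref{Rprime}.

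\textbf{2.} Suppose $d\le c_*L$. By symmetry, we may assume that $d$ is attained on $\Gamma$ and that $s\ge-L$.

If $s\ge-\frac12L+1$, then the term $\gamma=I$ vanishes and the terms $\gamma\in\DD$ add up to $U$. Lemma~\ref{L:assemble} gives $\mathcal R_1=O(e^{-2c_*L})$.

If $s\le-\frac12L+1$, then the terms with $\gamma\in\DD\setminus\{1\}$ are also $O(e^{-2c_*L})$, provided $c_*$ is small enough. By \eqref{size} and \eqref{gain}, so are $\TT$ and $w^2(w\circ J)$, both at $x$ and at $Ix$. Up to such errors, $P_\zeta+\phi$ and $P_\zeta+\phi\circ I$ solve \eqref{ell} with right sides $F$ and $F\circ I$, and
\[
u=P_\zeta+\phi+\bigl(\chi(s+\tfrac32L)\phi\bigr)\circ I .
\]
What remains in $\mathcal R_1$ is bounded by $|\phi||\phi\circ I|+|\phi\circ I|^2\lesssim e^{-2\nu L-2\beta|y|}$. This again implies \eqref{Rprime}.
\end{proof}

We fix this value of $\nu$.

\begin{proposition}[Periodic solutions]\label{P:periodic}
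Along a sequence $L_0\to\infty$, there are solutions of \eqref{half} and \eqref{match} for which $N(u)=0$. They satisfy $\ell\le L_0^{2/5}$ and
\begin{equation}\label{waves}
|z|+|\zeta|+|z|^2\ell+|\zeta|^2L\lesssim\theta^{1+\eps}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\varrho=L_0^{-3/5}$. In each case of Proposition~\ref{P:select}, we find a box of parameters $(D,\ell,A)$ on which the conditions \eqref{match} satisfy the sign hypothesis of Lemma~\ref{L:fixed}, for every solution of \eqref{half} in $\BB$. Note that $\|F\|$ is exponentially small in $L_0$. Also, $|A|\le\varrho$ implies $|\zeta|\le\theta\nu^2$ for large $L_0$.

\textbf{1.} In case (a), we take $\kappa L_0\in2\pi\Z$ and the box
\[
|D-D_*|\le\varrho/\theta,\qquad |\ell-\ell_*|\le\varrho/\delta,\qquad |A|\le\varrho .
\]
We compare with the reference solution at $(D_*,\ell_*)$, whose slope and amplitude we denote by $\vartheta_*$ and $z_*$. By \eqref{stab2},
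\[
\vartheta-\vartheta_*=\bigl(0,ke^{-D_*}(D-D_*)\bigr)+O(\theta^\eps\varrho),\qquad z-z_*=\zeta+O(\theta^\eps\varrho).
\]
Since $\ell\sim\delta^{-1}$ and $A^2L=o(1)$, we have $\zeta e^{i\kappa_z\ell}=A+O(\theta^\eps\varrho)$ and $\kappa_z\ell-\kappa_{z_*}\ell_*=\kappa(\ell-\ell_*)+O(\varrho)$. Hence
\begin{equation}\label{Xi}
\Xi=\Xi_*+A+i\kappa\,\Xi_*(\ell-\ell_*)+O(\theta^\eps\varrho).
\end{equation}
In particular, $|z|^2-|z_*|^2=2\Xi_*A+O(\theta^\eps\delta\varrho)$.

Since $\ell$ is bounded, $\hat q=\vf+o(\varrho)$. The ratio $D/\ell$ varies by $O(\theta^\eps\varrho)$ over the box. So \eqref{nf} gives
\begin{equation}\label{qn}
\hat q\cdot\vn-h_*=ke^{-D_*}(D-D_*)+O(\theta^\eps\varrho).
\end{equation}
By \eqref{alpha} and \eqref{balance2}, $\cos\frac\alpha2$ and $B$ vary by $O(D\theta^\eps\delta\varrho)$. So \eqref{balance} and Lemma~\ref{L:dancer}(iii) give
\begin{equation}\label{qa}
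\hat q\cdot\va-\Re\xi_*=\tfrac{\sqrt3\kappa^2}{2\tau_0}\,\Xi_*A+O(D\theta^\eps\delta\varrho).
\end{equation}
The formulas \eqref{qn}, \eqref{Xi} and \eqref{qa} give the required signs on the faces in $D$, $\ell$ and $A$, respectively.

\textbf{2.} In case (b), we take $\kappa L_0\in\frac\pi2+2\pi\Z$ and the box
\[
|D-D_*|\le\tfrac18,\qquad L_0^{0.31}\le\ell\le L_0^{0.4},\qquad |A|\le\varrho .
\]
We compare with the reference solution at $(D,\infty)$, whose amplitude is zero. Since $\ell^{-2}=o(\varrho)$, \eqref{stab2} gives $z=\zeta+O(\theta^\eps\varrho)$. Hence $\Xi=iA+O(\theta^\eps\varrho)$, which gives the signs on the $A$-faces. Next,
\[
\hat q\cdot\vn-h_*=-k\bigl(e^{-D}-e^{-D_*}\bigr)+O(\theta^{1+\eps}),
\]
which gives the signs on the $D$-faces.

Finally, \eqref{balance} shows that $\Re\xi_*=-\frac{\sqrt3}2$ and $\vf\cdot\va=-\cos\frac\alpha2+O(\varrho^2)$. We also have $q-O=L\vf-\ell\va/\cos\frac\alpha2+O(D)$. With \eqref{alpha}, this gives, for some $c_2>0$,
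\[
\hat q\cdot\va-\Re\xi_*=(c_1+o(1))D^2\ell^{-2}-(c_2+o(1))\ell L^{-1}+O(\varrho^2).
\]
This is positive at $\ell=L_0^{0.31}$ and negative at $\ell=L_0^{0.4}$.

\textbf{3.} Let $\mathcal I$ be the box just chosen. Let $K$ be the product of $\BB$ with the ball $\{\|H\|_{L^\infty}\le e^{-\nu L_0/6}\}$, which we equip with the weak-$*$ topology. Let $\mathcal S\subset K\times\mathcal I$ be the closed set on which \eqref{half} and \eqref{match} hold.

By Lemma~\ref{L:residual}, $\mathcal R/\bar\rho$ maps $\mathcal S$ into the ball. On $\mathcal S$, equation \eqref{half} expresses $\mathcal R$ in terms of $\phi$, $\nabla\phi$ and the parameters alone. So this map is continuous, by dominated convergence. By Dugundji's theorem \cite{Du}, a continuous map from a closed subset of a metric space into a convex subset of a locally convex space extends continuously to the whole space, with values in the same convex set. Let $T_2$ be such an extension to $K\times\mathcal I$, and let $T_1$ be the right side of \eqref{fp}.

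We apply Lemma~\ref{L:fixed} with $T=(T_1,T_2)$ and with the conditions \eqref{match}. It gives a point of $\mathcal S$ at which $H=\mathcal R/\bar\rho$. This function $H$ is $\GG$-invariant. Hence $\sum_\gamma F\circ\gamma=H\bar\rho=\mathcal R$, which means that $N(u)=0$. The bound \eqref{waves} follows from Steps 1 and 2.
\end{proof}

\section{Mass and energy}\label{S:energy}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $u$ be one of the solutions in Proposition~\ref{P:periodic}. It is smooth, by elliptic regularity. In cluster coordinates it is a function on $\R^3/\lambda\Lambda_*$, where $\lambda=L+O(\ell)$. Multiplying \eqref{ell} by $u$ and integrating, we find
\[
E(u)=\int_{\R^3/\lambda\Lambda_*}e(u)\,dx,\qquad e(u)=\tfrac14u^4-\tfrac12u^2 .
\]
By \eqref{poho} and radial symmetry,
\begin{equation}\label{zero}
\int e(Q)\,dy=0,\qquad \int y\,e(Q)\,dy=0 .
\end{equation}
Implicit constants are again independent of $D_0$, and $e'$ denotes the derivative of $e$.

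\textbf{1.} We first reduce to a single junction. Let $\Sigma=\{s\ge-L,\ t\le\ell\}$. Near $t=\ell$ and near $s=-L$, the smooth cutoffs of $W$ in two neighboring terms of $u$ add up to one, as do the sharp cutoffs. Hence $u$ differs from $\sum_\gamma(1_\Sigma w)\circ\gamma$ by a bounded function whose $L^1$-norm on the torus is $O(e^{-c\ell})+o(1)$.

We have $|1_\Sigma w|\lesssim e^{-\beta\operatorname{dist}(x,\Gamma)/2}$. The products of $1_\Sigma w$ with its images under $J'$ and $I$ vanish almost everywhere. Its products with all the other images, except the one under $J$, have total integral $O(e^{-c\ell})+o(1)$. There are $12$ half-filaments and $6$ junctions in the torus. Therefore
\begin{equation}\label{split}
M(u)=12L\|Q\|_{L^2(\R^2)}^2+o(L),\qquad E(u)=12E_1+6E_2+O(e^{-c\ell})+o(1),
\end{equation}
where
\[
E_1=\int_\Sigma e(w)\,dx,\qquad E_2=\int_{\R^3}e(w+w\circ J)-e(w)-e(w\circ J)\,dx .
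\]

\textbf{2.} We claim that $E_1=O(\theta)$. Since $\int m_2\,ds\lesssim1$ and $\Psi$ preserves volume,
\[
E_1=\int_\Sigma e(W)\,dx+\int_{\R^3}(Q^3-Q)\psi\,dx+O(\mu^2)+o(1).
\]

We divide $\Sigma$ by the planes $t=\pm1$. In each of the two long regions, $W$ is a periodic filament. The integral of $e(Q)$ between two planes transversal to its axis vanishes by \eqref{zero}. The term that is linear in the amplitude oscillates. These regions thus contribute
\[
O\bigl(|z|+|\zeta|+|z|^2\ell+|\zeta|^2L\bigr)+o(1).
\]
In the middle region we use \eqref{Wexp}. The function $e'(Q)\chi(s)(b+\vartheta s)\cdot\nabla Q$ is odd in $y$, so this region contributes $O(|z|+|\zeta|+\mu^2)$. By \eqref{waves}, $\int_\Sigma e(W)=O(\theta^{1+\eps})$.

For the term that contains $\psi$, we use \eqref{poho} and \eqref{fp}:
\[
2\int(Q^3-Q)\psi=\int(y\cdot\nabla Q)\LL\psi=\int(y\cdot\nabla Q)\bigl[G+\EE+F\circ\Psi-\LL(\chi Y_p)\bigr].
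\]
By \eqref{FT}, the contribution of $G$ is at most a constant times
\[
\int e^{-2|y|}\widehat Q(0,D-y_2)\,dy\lesssim\theta .
\]
The terms $\EE$ and $F$ contribute $O(\theta^{1+\eps})$. The part of $Y_p$ that contains $\nabla Q$ is odd in $y$ and contributes nothing. The rest of $Y_p$ contributes $O(|z-\zeta|)$. This proves the claim.

\textbf{3.} In $E_2$, we replace $w$ by $Q$ and $w\circ J$ by $Q_D$. By \eqref{dist} and \eqref{wQ}, the error is $O(\mu\theta^{\beta/4})$. Thus
\[
E_2=-\int QQ_D\,dx+\int Q^3Q_D+\tfrac32Q^2Q_D^2+QQ_D^3\,dx+O(\theta^{1+\eps}).
\]
By symmetry and the inequality $2Q^2Q_D^2\le Q^3Q_D+QQ_D^3$, the second integral is at most a constant times $\int Q^3Q_D\,dx\lesssim\theta$. On the other hand, \eqref{FT} gives
\[
\int QQ_D\,dx=\tfrac2{\sqrt3}\int\widehat Q(0,h)\,\widehat Q(0,D-h)\,dh\gtrsim De^{-D}.
\]

Inserting these bounds into \eqref{split}, we obtain
\[
E(u)\le-cD_0\theta+C\theta+o(1).
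\]
If $D_0$ was chosen large enough, then $E(u)\le-\theta$ for all large $L_0$ in our sequence.

\textbf{4.} Let $\lambda_n\to\infty$ and $u_n$ be the values of $\lambda$ and $u$ along this sequence. Set $\omega_n=\lambda_n^2$ and $v_n(x)=\lambda_nu_n(\lambda_nx)$. Then $-\Delta v_n+\omega_nv_n=v_n^3$ on the fixed torus $\R^3/\Lambda_*$, and
\[
M(v_n)=\lambda_n^{-1}M(u_n)\to12\|Q\|_{L^2(\R^2)}^2,\qquad E(v_n)=\lambda_nE(u_n)\le-\theta\,\omega_n^{1/2}.
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:main}]
Let $\Lambda$ be any lattice contained in the rational span of $\Lambda_*$. Then $k\Lambda\subset\Lambda_*$ for some integer $k\ge1$, so the functions $v_n$ are periodic with respect to $k\Lambda$. Passing to this cover multiplies the mass and the energy by a fixed number. The conclusion is also preserved by rotations and dilations. It therefore holds for $\Lambda$ and for all lattices similar to it, and these form a dense set.

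By the proof of Lemma~\ref{L:net}, the rational span of $\Lambda_*$ contains the orthogonal vectors $(\xi_*,0)$, $(i\sqrt3\,\xi_*,0)$ and $(0,h_*)$. Taking rational multiples of these three vectors as generators gives a dense set of rectangular lattices.
\end{proof}

\end{document}
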